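# Lifetime and temperature of metastable states in a class of long-range Hamiltonian systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove power-law lower bounds on the lifetime of stable homogeneous states of $N$ rotators on a $d$-dimensional lattice, with couplings decaying as $r^{-\alpha}$. The bounds are powers of an effective number of neighbours $N_e$ and cover the whole range $0\le\alpha\le d$. The lifetime is at least $N^{3/5-o(1)}$ for $\alpha\le d/2$, a power of $N$ for every $\alpha<d$, and a power of $\log N$ for $\alpha=d$. We also compute the leading finite-size correction to the plateau temperature.

*Keywords: Hamiltonian dynamics; long-range interactions; quasi-stationary states; relative entropy.*

## 1 Introduction

An isolated system with long-range forces can stay far from thermal equilibrium for a time that grows with its size. How fast this time grows decides whether equilibrium statistical mechanics describes what is observed.

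The standard example is the Hamiltonian Mean Field (HMF) model [1], whose quasi-stationary states are understood as stable solutions of the Vlasov equation [2]. The usual mean-field estimates [3] reach times of order $\log N$. Caglioti and Rousset [4] reached $N^{1/8}$ near a class of stable states. For a tagged particle in an equilibrium bath, Duerinckx and Saint-Raymond [5] justified the first collisional correction up to a small power of $N$. In these works all pairs are coupled equally.

Campa, Giansanti and Moroni [6] found metastable states numerically in the $\alpha$-XY model [7], where the coupling decays with distance. At energy density $U=0.69$ they saw a temperature plateau tending to $0.38$, against a canonical value of $0.476$. They left open how its length and height scale with $N$. Later work gave a lattice Vlasov equation with its linear stability analysis [8], numerical lifetimes with a threshold near $\alpha=d/2$ [9], a kinetic theory of this threshold [10], and numerical evidence of logarithmic lifetimes at $\alpha=d=1$ [11]. We know of no published proof of a power-law lifetime for any $\alpha>0$.

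In this paper we give such a proof, for the exact Hamiltonian dynamics started in a smooth stable homogeneous state, and we determine the height of the plateau. The difficulty specific to the lattice is that there are $N$ local fields in place of one mean field. For $\alpha>d/2$ their fluctuations come mainly from nearby sites, and a disturbance can concentrate in a small region.

## 2 The model

The sites are the $N=L^d$ points of $(\mathbb Z/L\mathbb Z)^d$, and $r_{ij}$ is the nearest-image distance. The Hamiltonian is
$$
H=\frac12\sum_i p_i^2+\frac12\sum_{i,j}J_{ij}\bigl(1-\cos(\theta_i-\theta_j)\bigr),\qquad J_{ij}=\frac{r_{ij}^{-\alpha}}{\tilde N},\quad J_{ii}=0,
$$
with $\tilde N=\sum_{j\ne i}r_{ij}^{-\alpha}$. The matrix $J$ is diagonalized by plane waves and has eigenvalues $\lambda_k\in[-1,1]$.

For $x\in\mathbb C^N$ we write $[x]=N^{-1}\sum_ix_i$, $\langle x,y\rangle=[\bar xy]$ and $\|x\|_q=[|x|^q]^{1/q}$. Vectors are multiplied site by site, and a vector between two matrices stands for a diagonal matrix. With $u_j=e^{i\theta_j}$ and the local magnetization $M=Ju$, the motion and the kinetic temperature are given by
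$$
\dot\theta=p,\qquad \dot p=\operatorname{Im}(M\bar u),\qquad T=[p^2]=2H/N-1+\langle u,M\rangle .\tag{1}
$$

We define the effective number of neighbours by $N_e^{-1}=\varepsilon^2=\sum_jJ_{ij}^2$. Its order of magnitude is as follows.

| | $\alpha<d/2$ | $\alpha=d/2$ | $d/2<\alpha<d$ | $\alpha=d$ |
|---|---|---|---|---|
| $N_e$ | $N$ | $N/\log N$ | $N^{2(1-\alpha/d)}$ | $(\log N)^2$ |

Thus $N_e=N^{2\sigma+o(1)}$, where
$$\sigma=\min\{1/2,\;1-\alpha/d\}.$$

We write $\lesssim$ for inequality up to a constant independent of $N$. When $\alpha<d$, we write $\prec$ for inequality up to an arbitrarily small power of $N$. Throughout, $N$ is large. The kernel $G_{ij}=(1+r_{ij})^{-\alpha}/\tilde N$ satisfies
$$
J_{ij}\lesssim G_{ij},\quad \sum_jG_{ij}\lesssim1,\quad \sum_jG_{ij}^2\lesssim\varepsilon^2,\quad G_{ij}G_{jk}\lesssim G_{ik}(G_{ij}+G_{jk}).\tag{2}
$$
The last bound holds because $\max(r_{ij},r_{jk})\ge r_{ik}/2$. For $\alpha<d$, Young's inequality gives
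$$
\|Gx\|_q\prec\|x\|_r\qquad\text{if }1\le r\le q,\quad 1/r-1/q\le\sigma.\tag{3}
$$

## 3 Results and details of the proofs

Initially the rotators are independent, with law $\mu=f(p)\,dp\,d\theta/2\pi$. We put $P=\mu^{\otimes N}$. The density $f=e^{-\varphi}$ is even, and $\varphi''$ is a nonnegative constant plus a Schwartz function. We assume Penrose stability:
$$
D_\lambda(z):=1+\frac\lambda2\int\frac{f'(p)}{p-z}\,dp\ne0\qquad(\lambda\in[-1,1],\ \operatorname{Im}z\ge0),\tag{4}
$$
with boundary values taken on the real axis. The variance of $f$ is $T_\infty=2U-1$, where $U$ is the mean energy density.

If $f'<0$ for $p>0$, the argument principle reduces (4) to $-\int f'/p\,dp<2$. For the smoothed water bag $f\propto(\cosh ap+\cosh ap_0)^{-1}$, as $a\to\infty$, this integral tends to $p_0^{-2}$ and the variance tends to $p_0^2/3$. Hence every $U>7/12$ is covered, including $U=0.69$ with $T_\infty=0.38$.

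Let $\mu_N(t)$ be the empirical distribution of the $(\theta_i,p_i)$, and let $d_{BL}$ be the bounded Lipschitz distance. The lifetime at tolerance $\delta$ is
$$
\tau_\delta=\inf\bigl\{t\ge0:\ |T(t)-T_\infty|+\|M(t)\|_2+d_{BL}(\mu_N(t),\mu)>\delta\bigr\}.
$$

**Theorem 1.** *Let $0\le\alpha\le d$ and*
$$
\gamma_*(\sigma)=\begin{cases}(1+\sigma)/(2+\sigma),&1/3\le\sigma\le1/2,\\ 4\sigma/(1+4\sigma),&1/4\le\sigma\le1/3,\\ 2\sigma,&1/16\le\sigma\le1/4,\\ 1/8,&0\le\sigma\le1/16.\end{cases}
$$
*For every $\delta>0$ and $\gamma<\gamma_*(\sigma)$, $P(\tau_\delta\ge N_e^\gamma)\to1$ as $N\to\infty$.*

For the height of the plateau, put $\hat f(t)=\int e^{itp}f\,dp$ and
$$
S(\lambda)=\int\frac{f(p)\,dp}{|D_\lambda(p)|^2},\qquad \Delta_N=\frac1N\sum_k\lambda_k\bigl(S(\lambda_k)-1\bigr).
$$
The function $S$ is the structure factor of classical dressed-particle theory.

**Theorem 2.** *Let $0\le\alpha\le d$. If $t\to\infty$ with $t\le N_e^{1/13}$, then*
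$$
\mathbb E\,T(t)=T_\infty+\Delta_N+o(1/N_e).
$$
*For $\alpha\ge d/2$, $N_e\Delta_N\to\int_0^\infty s\hat f(s)^2ds>0$. For $\alpha<d/2$, $N\Delta_N\to\sum_{k\in\mathbb Z^d}\lambda_k^\infty(S(\lambda_k^\infty)-1)$, where $\lambda_k^\infty$ are the Fourier coefficients of the normalized kernel $|x|^{-\alpha}$ on the unit torus.*

We first obtain the exponent $1/8$ and Theorem 2 by perturbation theory. The larger exponents come from an almost conserved quantity and Liouville's theorem. That strategy adapts the invariant-measure and modified-energy arguments of Bourgain and Tzvetkov [12].

### 3.1 Linear response

Fix a small convex complex neighbourhood $\Omega$ of $[-1,1]$, symmetric about the real axis, such that (4) holds for $\lambda\in\overline\Omega$.

**Lemma 1.** *If $F$ is holomorphic on $\Omega$ and $|F|\le1$, then $\sum_j|F(J)_{ij}|\lesssim1$.*

*Proof.* Let $\alpha<d$. By Young's inequality, $(J^m)_{ii}\lesssim1/N$ for some fixed even $m$. Thus
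$$\textstyle\sum_k\lambda_k^m\lesssim1.\tag{5}$$
Write $F$ as its Taylor polynomial of degree $m-1$ plus $\lambda^mF_m$. The polynomial in $J$ has bounded row sums, and by (5) the entries of $J^mF_m(J)$ are $O(1/N)$.

Let $\alpha=d$. Fix $m$, and put $R_l=L^{l/m}$ for $0\le l<m$ and $R_m=\infty$. Let $J_l$ be the restriction of $J$ to $R_{l-1}\le r<R_l$, normalized to mass one. Then $J=m^{-1}\sum_lJ_l+o(1)$ in $\ell^1$. A translation of length at most $R_{l-1}$ changes $J_l$ by $O(m/\log L)$ in $\ell^1$. Indeed, the two boundary layers have mass of that order, and elsewhere the change is $O(mR_{l-1}r^{-d-1}/\log L)$. Hence $J_kJ_l=J_l+o(1)$ for $k<l$.

Consider the commutative Banach algebra of $\ell^1$-bounded sequences of convolution kernels, indexed by $L$, modulo sequences tending to zero. A character takes values $x_l$ on the $J_l$, with $|x_l|\le1$ and $x_kx_l=x_l$ for $k<l$. All values before the last nonzero one therefore equal $1$, so its value on $J$ is within $1/m$ of $[0,1]$. Since $m$ is arbitrary, the spectrum of $J$ in this algebra lies in $[0,1]$. Thus $(z-J)^{-1}$ is bounded in $\ell^1$ for large $L$, locally uniformly in $z\notin[0,1]$. Cauchy's formula concludes the proof. ∎

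We call $A=F(J)$ *admissible* if also $F(0)=0$. Then $A$ is symmetric, and $A=A_1J$ with $A_1$ bounded in every norm $\|\cdot\|_q$. Since $\operatorname{tr}J=0$,
$$
|A_{ii}|+\sum_j|A_{ij}|^2\lesssim\varepsilon^2.\tag{6}
$$

Put $\kappa(t)=t\hat f(t)/2$, so that $D_\lambda(z)=1-\lambda\int_0^\infty\kappa(t)e^{izt}dt$. Let $\rho_\lambda=\lambda\kappa+\lambda\kappa*\rho_\lambda$, where $*$ is convolution on $[0,t]$. By the weighted Paley–Wiener theorem [13], the absence of zeros of $D_\lambda$ implies
$$
|\rho_\lambda(t)|\le C_n|\lambda|(1+t)^{-n},\qquad 1+\int_0^\infty\rho_\lambda(t)e^{izt}dt=\frac1{D_\lambda(z)}\tag{7}
$$
for all $n$ and $\lambda\in\Omega$. By Lemma 1, the operator $\mathcal R=(1-J\kappa*)^{-1}=1+\rho_J*$ is bounded in all mixed space-time Lebesgue norms.

A *field* will mean one of the bounded centred vectors
$$
\zeta^{m,s}_j=e^{i(m\theta_j+sp_j)}-\delta_{m0}\hat f(s),\qquad m\in\{0,\pm1,\pm2\},\quad |s|\le N.
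$$
Since $f$ has at least exponential decay, $\max_i|p_i|\le N^2$ outside a set of probability $e^{-cN^2}$. Fields are then $O(N^2)$-Lipschitz in $s$. Cauchy's formula reduces admissible matrices to $J(z-J)^{-1}$, with $z$ on a fixed contour. To make the estimates below uniform in fields and admissible matrices, it therefore suffices to take a union bound over a grid of polynomial size.

### 3.2 The early plateau

Put $\bar\varepsilon=\varepsilon\log N_e$.

**Lemma 2.** *With probability at least $1-N^{-10}$, for all fields $\zeta,\zeta'$ and admissible $A$,*
$$
\|A\zeta\|_\infty\lesssim\bar\varepsilon,\qquad |(J\zeta J)_{ik}|\lesssim\bar\varepsilon G_{ik},\qquad \|J(\zeta\,A\zeta')\|_\infty\lesssim\bar\varepsilon^2 .
$$

*Proof.* For deterministic $|a_j|\le G_{ij}$, we have $|\sum_ja_j\zeta_j|\lesssim\bar\varepsilon$ with probability at least $1-N^{-100}$. For $\alpha<d$ this is Hoeffding's inequality. For $\alpha=d$, the sites with $r_{ij}\le\log N$ contribute $O(\varepsilon\log\log N)$ deterministically. The others have $\sum|a_j|^2\lesssim\varepsilon^2/\log N$, and Hoeffding's inequality applies to them. With Lemma 1 and (2), this gives the first two bounds.

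In $\sum_{j,k}J_{ij}A_{jk}\zeta_j\zeta'_k$, the diagonal is $O(\varepsilon^2)$ by (6). By the decoupling inequality [14], the tail of the off-diagonal sum is bounded, up to absolute constants in probability and threshold, by the tail obtained when $\zeta'$ is evaluated on an independent sample. Apply the first bound to that sample, condition on it, and apply the estimate above to $\zeta$. ∎

*Proof of Theorem 1 for $\gamma<1/8$.* In this subsection, fields are evaluated at time zero. Suppose that $\|M\|_\infty\le a$ on $[0,t]$, with $at^2\le1$. By (1),
$$
\theta(t)-\theta(0)-tp(0)=\int_0^t(t-s)\operatorname{Im}(M\bar u)(s)\,ds=O(at^2).
$$
Expanding to first order in this deviation gives
$$
u(t)=\zeta^{1,t}+\kappa*M+\mathcal ZM+O(a^2t^4),
$$
$$
\mathcal ZM(t)=\int_0^t\frac{t-s}2\bigl(\zeta^{0,t-s}M(s)-\zeta^{2,t+s}\bar M(s)\bigr)ds .
$$
Let $v=\mathcal R\zeta^{1,\cdot}$ and $V=Jv$. On the event of Lemma 2, $\|V\|_\infty\le C_0\bar\varepsilon$. Take $a=2C_0\bar\varepsilon$. We have
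$$
u-v=\mathcal R\bigl(\mathcal ZM+O(a^2t^4)\bigr),\qquad M-V=\mathcal R\bigl(J\mathcal ZV+J\mathcal ZJ(u-v)+O(a^2t^4)\bigr).
$$
The first identity, and then the second with Lemma 2, give
$$
\|u-v\|_\infty\lesssim t^2\bar\varepsilon,\qquad \|M-V\|_\infty\lesssim(1+t)^4\bar\varepsilon^2.\tag{8}
$$
By continuity, $\|M\|_\infty\le a$ persists up to $t=c\bar\varepsilon^{-1/4}=cN_e^{1/8}(\log N_e)^{-1/4}$.

On this interval $T(t)-T(0)\to0$ by (1), and $T(0)\to T_\infty$ in probability. Every rotator stays within $o(1)$ of its free trajectory. Free motion preserves $P$, and Sanov's theorem gives
$$P\bigl(d_{BL}(\mu_N,\mu)>\delta/4\bigr)\le e^{-c_\delta N}.\tag{9}$$
A union bound over a time grid of spacing $N^{-3}$ completes the proof. ∎

*Proof of Theorem 2.* By (1), $\mathbb ET(t)=T_\infty+\mathbb E\langle u,M\rangle$. By (8), $u-v=\mathcal R\mathcal ZV+O(t^6\bar\varepsilon^2)$, and therefore
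$$
\langle u,M\rangle=\langle v,V\rangle+2\operatorname{Re}\langle\mathcal R\mathcal ZV,V\rangle+O(t^6\bar\varepsilon^3).
$$
The error is $o(\varepsilon^2)$. The exceptional event of Lemma 2 contributes $O(t^2N^{-10})$ to the expectations.

The middle term is an integral, of total weight $O(t^2)$, of terms $[\zeta\cdot A\zeta'\cdot A'\zeta'']$ with $A,A'$ admissible. Only three equal site indices contribute to their expectation, which is $O(\varepsilon^4)$ by (6). Finally, independence and (7) give
$$
\mathbb E\langle v,V\rangle=\frac1N\sum_k\lambda_k\int f(p)\Bigl|1+\int_0^t\rho_{\lambda_k}(s)e^{-ips}ds\Bigr|^2dp=\Delta_N+O(\varepsilon^2/t).
$$

It remains to evaluate $\Delta_N$. We have $\lambda(S(\lambda)-1)=S'(0)\lambda^2+O(|\lambda|^3)$, with $S'(0)=\int_0^\infty s\hat f(s)^2ds$. For $\alpha<d/2$, the eigenvalues converge and so does the sum of their squares, which gives the stated limit.

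For $\alpha\ge d/2$, use $(J^2)_{ij}\lesssim\min(\varepsilon^2,G_{ij})$. With $R^d=N_e/\log N_e$,
$$
\frac1N\sum_k\lambda_k^4=\sum_j(J^2)_{ij}^2\lesssim R^d\varepsilon^4+\sum_{j:\,r_{ij}>R}G_{ij}^2=o(\varepsilon^2).
$$
Cauchy–Schwarz gives $N^{-1}\sum_k|\lambda_k|^3=o(\varepsilon^2)$, while $N^{-1}\sum_k\lambda_k^2=\varepsilon^2$. ∎

### 3.3 An almost conserved quantity

From now on $\alpha<d$. The density of $P$ is proportional to $e^{-N\Phi}$, where $\Phi=[\varphi(p)]$. We add to $\Phi$ a pair term that cancels the quadratic part of $\dot\Phi$. The singular integral equation involved is of the kind solved by Lenard, and is related to the quadratic invariants of Morrison and Pfirsch [15].

Let $Cg(z)=\int g(p)(p-z)^{-1}dp$, with boundary values $C_\pm g$. Put $D_\pm=1+\frac\lambda2C_\pm f'$ and
$$
\psi=\frac{f'\varphi'}{D_+D_-},\qquad b_\lambda=\frac{\varphi'}{D_\pm}+\frac\lambda2C_\pm\psi,\qquad q_\lambda(p,p')=-\frac\lambda2\,\frac{b_\lambda(p)-b_\lambda(p')}{p-p'} .
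$$
The two signs give the same $b_\lambda$, because $C_+g-C_-g=2\pi ig$. In particular, $q_\lambda$ is real and symmetric for real $\lambda$.

**Lemma 3.**

1. *$b_\lambda(p)=\varphi'(p)-\int q_\lambda(p,p')f'(p')\,dp'$.*
2. *$q_\lambda(p,p')=\int F_{s,s'}(\lambda)e^{-isp+is'p'}d\omega(s,s')$, where $\omega$ is a positive measure with all moments finite and each $F_{s,s'}(J)$ is admissible.*
3. *The operator $\mathcal Q_\lambda$ on $L^2(f\,dp)$ with kernel $q_\lambda$ satisfies $1+\mathcal Q_\lambda\ge c_0$ for all $\lambda\in[-1,1]$, with some $c_0\in(0,1)$.*

*Proof.* (1) The function $D_\lambda\,C\psi$ is holomorphic off the real axis, vanishes at infinity, and has jump $2\pi if'b_\lambda$. It therefore equals $C(f'b_\lambda)$. Hence $D_+b_\lambda-\varphi'=\frac\lambda2C_+(f'b_\lambda)$, which is the claim.

(2) Since $\int f'=0$, the $n$-th derivative of $1/D_\pm-1$ is $O((1+|p|)^{-2-n})$. Also $\psi$ is a Schwartz function. Thus $b_\lambda'$ is a constant plus a function that is integrable with all its derivatives, uniformly and holomorphically in $\lambda\in\Omega$. Insert its Fourier representation in $q_\lambda=-\frac\lambda2\int_0^1b_\lambda'(xp+(1-x)p')\,dx$.

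(3) The operators $\mathcal Q_\lambda$ are compact, self-adjoint and continuous in $\lambda$, and $\mathcal Q_0=0$. It suffices to show that $1+\mathcal Q_\lambda$ is always injective.

Let $Ky=py-\frac\lambda2\varphi'\int yf$. By (1), $(1+\mathcal Q_\lambda)\varphi'=b_\lambda$. So $(1+\mathcal Q_\lambda)K$ is multiplication by $p$ plus the kernel $p'q_\lambda(p,p')-\frac\lambda2b_\lambda(p)$, which is symmetric. The null space of $1+\mathcal Q_\lambda$ is finite-dimensional and consists of bounded functions. By this symmetry it is invariant under $K$.

If it were nontrivial, it would contain an eigenvector, with $(p-z)y=\frac\lambda2\varphi'\int yf$. Necessarily $\int yf\neq0$. Dividing by $p-z$ and integrating against $f$ gives $D_\lambda(z)=0$. For real $z$, boundedness of $y$ forces $f'(z)=0$, so the integral is indeed the boundary value. This contradicts (4) or its complex conjugate. ∎

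Let $q_{ij}(p,p')$ be the $(i,j)$ entry of $q_J(p,p')$, and define
$$
Q=\frac1N\sum_{i,j}\cos(\theta_j-\theta_i)\,q_{ij}(p_i,p_j)=\int\langle\zeta^{1,s},F_{s,s'}(J)\zeta^{1,s'}\rangle\,d\omega .
$$
We claim that
$$
\frac d{dt}(\Phi+Q)=W:=\operatorname{Re}\int s'\bigl\langle\zeta^{1,s},F_{s,s'}(J)(\zeta^{0,s'}M-\zeta^{2,s'}\bar M)\bigr\rangle\,d\omega.\tag{10}
$$
Indeed, by symmetry the forces contribute to $\dot Q$ the amount
$$
\frac1N\sum_{i,j}\partial_{p'}q_{ij}(p_i,p_j)\operatorname{Im}\bigl(e^{-i\theta_i}(M_j-\bar M_je^{2i\theta_j})\bigr).
$$
In the term containing $M_j$, subtract from $\partial_{p'}q_{ij}$ its mean in $p'$, which is $-\int q_{ij}f'dp'$. What is left is $W$. By Lemma 3(1), the subtracted term, $\dot\Phi$, and the derivative of the cosine add up to
$$
\frac1N\sum_{i,j}\sin(\theta_j-\theta_i)\Bigl((p_i-p_j)q_J(p_i,p_j)+Jb_J(p_i)\Bigr)_{ij}.
$$
The last factor equals $\frac12(Jb_J(p_i)+Jb_J(p_j))_{ij}$. It is symmetric in $i,j$, so the sum vanishes. This proves (10).

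**Lemma 4.** *We have $\mathbb E|Q|\lesssim\varepsilon^2$. With $c_1=c_0/5$, if $h\to0$ and $h/\varepsilon^2\to\infty$, then*
$$P\bigl(-Q>(1-c_1)h\bigr)\le e^{-(1+c_1)Nh}.$$

*Proof.* Let $(X_i,Y_i)$ be independent centred pairs, bounded by $2$, with sub-Gaussian norms at most $a$ and $a'$. Decoupling and the Hanson–Wright inequality [16] give, for any matrix $B$ and $n\ge2$,
$$
\Bigl\|\sum B_{ij}X_iY_j\Bigr\|_{L^n(P)}\lesssim\sum|B_{ii}|+aa'\bigl(\sqrt n\|B\|_{HS}+n\|B\|_{op}\bigr).\tag{11}
$$
With (6) and $N\varepsilon^2\ge1$, this proves the first assertion.

Fix a small $r>0$. By (5), boundedly many modes have $|\lambda_k|>r$. Define $Q'$ by keeping only these modes in $Q$, and replacing each $e^{isp}$ by its conditional expectation under $f$ on a finite partition of $\mathbb R$. The sub-Gaussian norm of the replacement error tends to zero as the partition is refined. By dominated convergence and (11), a fixed partition achieves
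$$
\|N(Q-Q')\|_{L^n(P)}\le C_r\bigl(N\varepsilon^2+\sqrt{nN\varepsilon^2}\bigr)+Crn .
$$
Take $n=2Nh$ and $r$ small. Markov's inequality gives $|Q-Q'|\le c_0h/4$ outside probability $e^{-2Nh}$.

Let $\chi_a$ be a real orthonormal basis, in $L^2(f\,dp)$, of the step functions of the partition. Let $e_k$ be the retained plane waves, with $|e_k(j)|=1$. Put
$$Z_{ka}=N^{-1/2}\sum_j\bar e_k(j)e^{i\theta_j}\chi_a(p_j).$$
Lemma 3(3) gives $-NQ'\le(1-c_0)|Z|^2$. The vector $Z$ has bounded dimension. Each of its real unit projections has variance $1/2$ and independent summands of size $O(N^{-1/2})$. Since $h\to0$ and $Nh\to\infty$, Bernstein's inequality on a finite net of directions gives
$$P\bigl(|Z|^2>(1+c_0/2)Nh\bigr)\le e^{-(1+c_0/4)Nh}.$$
Outside the two exceptional events, $-Q\le(1-c_0/4)h$. ∎

### 3.4 Bounds outside exponentially small sets

We need to control $W$ outside sets as small as the one in Lemma 4. The terms involving $\sigma$ below account for disturbances concentrated on about $Nh$ neighbouring sites.

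**Lemma 5.** *Let $\varepsilon^2\le h\le1$. Outside a set of probability $2e^{-2Nh}$, we have $\max|p_i|\le N^2$ and, for all fields and admissible $A$,*
$$
\|J\zeta\|_4^2\prec h+h^{1/2+2\sigma},\tag{12}
$$
$$
\bigl|[\zeta\cdot J\zeta'\cdot A\zeta'']\bigr|\prec h^{1/2}\bigl(\|J\zeta'\|_4+\|J\zeta''\|_4+\varepsilon\bigr)^2.\tag{13}
$$
*If $\sigma>1/4$, then also, for $\ell\le N$,*
$$
\|J(\zeta\,J\zeta')\|_4\prec h^\sigma\|J\zeta'\|_4+\varepsilon h^{1/2},\tag{14}
$$
$$
\int_{-\ell}^{\ell}\|J\zeta^{1,s}\|_4^2\,ds\prec h+\ell\bigl(\varepsilon^2+h^{1/2+2\sigma}\bigr).\tag{15}
$$

*Proof.* Fix the small power of $N$ allowed in these bounds. Let $\mathcal B$ be the set where $\max|p_i|\le N^2$ but one of them fails. Suppose that $P(\mathcal B)>e^{-2Nh}$. Then $\nu=P(\cdot\,|\,\mathcal B)$ has relative entropy at most $2Nh$ with respect to $P$. We show that all four bounds hold with positive $\nu$-probability, which is a contradiction.

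*Decomposition.* We condition successively on the rotators, a device used for mean-field diffusions in [17]. Order the sites, and let $g_i$ be the conditional density under $\nu$, relative to $\mu$, of rotator $i$ given its predecessors. Put $\beta_i^2=\int(\sqrt{g_i}-1)^2d\mu\le2$. Since $\beta_i^2\le\int g_i\log g_i\,d\mu$, the chain rule for entropy gives $\mathbb E_\nu\|\beta\|_2^2\le2h$. So, with $\nu$-probability at least $1/2$,
$$\|\beta\|_r\lesssim h^{1/r}\qquad(r\ge2).\tag{16}$$
Split every field as $\zeta=w+\eta$, with $w_i=\int\zeta g_i\,d\mu$. Then $|w_i|\lesssim\beta_i$, and the $\eta_i$ are bounded martingale differences.

*Martingale terms.* Consider a multilinear sum in such differences, over distinct indices and with deterministic coefficients. Each fixed $L^n(\nu)$ norm of the sum is bounded by a constant times the $\ell^2$ norm of the coefficients. To see this, order the indices and apply the Burkholder and Minkowski inequalities to the largest index, repeatedly. With (2), (6) and a union bound, it follows that with $\nu$-probability $1-o(1)$,
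$$
\|J\eta\|_\infty\prec\varepsilon,\qquad |(J\eta J)_{ik}|\prec\varepsilon G_{ik},\qquad \|J(\eta\,A\eta')\|_\infty\prec\varepsilon^2,\tag{17}
$$
$$
\bigl|[\eta\cdot J\eta'\cdot A\eta'']\bigr|\prec\varepsilon^2(\varepsilon+\|\beta\|_2).\tag{18}
$$

For (18), consider $N^{-1}\sum J_{ij}A_{ik}\eta_i\eta'_j\eta''_k$. Distinct indices contribute $\prec\varepsilon^2N^{-1/2}\le\varepsilon^3$. The terms $i=j$ vanish, and the terms $i=k$ contribute $\prec\varepsilon^3$ by (6) and (17). For $j=k$, write
$$\eta'_j\eta''_j=\int\zeta'\zeta''d\mu+\tilde\eta_j+O(\beta_j),$$
where $\tilde\eta_j$ is the martingale part of $\zeta_j'\zeta_j''$. Since $\sum_j|J_{ij}A_{ij}|\lesssim\varepsilon^2$, the first two parts contribute $\prec\varepsilon^2N^{-1/2}$ and the third $O(\varepsilon^2\|\beta\|_2)$.

We also need, simultaneously for all vectors $x,y$,
$$
\bigl|[\eta\cdot Jx\cdot Ay]\bigr|\prec\varepsilon\bigl(\|Jx\|_2\|y\|_2+\|x\|_2\|Jy\|_2\bigr)+N^{-1}\|x\|_2\|y\|_2.\tag{19}
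$$
For fixed $N\times N$ matrices $B_j$, the matrix Azuma inequality [18] states that
$$\Bigl\|\sum\eta_jB_j\Bigr\|_{op}\le Ca\,\max\Bigl(\bigl\|\sum B_jB_j^*\bigr\|_{op},\bigl\|\sum B_j^*B_j\bigr\|_{op}\Bigr)^{1/2}$$
outside probability $CNe^{-a^2}$. Let $\Pi_n$ project on the modes with $2^{-n-1}<|\lambda_k|\le2^{-n}$. Each column of $\Pi_nJ$ or $\Pi_nA$ has Euclidean length $O(\varepsilon)$, and these matrices have operator norm $O(2^{-n})$. Taking $B_j$ to be the outer product of the $j$-th columns gives
$$\|\Pi_nJ\eta A\Pi_{n'}\|_{op}\prec\varepsilon(2^{-n}+2^{-n'}).$$
Sum over $n,n'\le\log_2N$, using $2^{-n}\|\Pi_nx\|_2\le2\|Jx\|_2$. The remaining modes have $|\lambda_k|\le1/N$. This proves (19).

*The four bounds.* We work on the event where (16)–(19) hold. Bound (12) follows from (17) and from (3) with $1/r=\min(1/2,1/4+\sigma)$.

In (13), the part $w$ of $\zeta$ contributes at most $\|w\|_2\|J\zeta'\|_4\|A\zeta''\|_4$. For the part $\eta$, split $\zeta'$ and $\zeta''$ as well.

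- The pair $(w',w'')$ is covered by (19), since $\|Jw'\|_2\prec\|J\zeta'\|_4+\varepsilon$, and likewise for $w''$.
- The mixed pairs equal $[w'\,J(\eta A\eta'')]$ and $[w''A(\eta J\eta')]$. Both are $\prec h^{1/2}\varepsilon^2$ by (17).
- The pair $(\eta',\eta'')$ is covered by (18).

For (14), write $J(\zeta J\zeta')=J(wJ\zeta')+(J\eta J)w'+J(\eta J\eta')$. By (3) and Hölder's inequality, the first term has norm $\prec\|\beta\|_{1/\sigma}\|J\zeta'\|_4$. The other two have norm $\prec\varepsilon\|G\beta\|_4+\varepsilon^2\prec\varepsilon h^{1/2}$.

For (15), use $g_i-1=2(\sqrt{g_i}-1)+(\sqrt{g_i}-1)^2$. It gives $w_i^{1,s}=\tilde w_i^s+O(\beta_i^2)$, where $\tilde w_i^s=2\int e^{i\theta+isp}(\sqrt{g_i}-1)\,d\mu$. Since $f$ is bounded, Plancherel's theorem gives $\int_{\mathbb R}|\tilde w_i^s|^2ds\lesssim\beta_i^2$. Hence, by (3) and (16),
$$\int\|J\tilde w^s\|_4^2\,ds\prec h,\qquad \|J\beta^2\|_4\prec h^{1/4+\sigma}.$$
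Adding the contribution of $\eta$ from (17) proves (15). ∎

### 3.5 End of the proof of Theorem 1

Let $z_t$ be the configuration at time $t$. Fields are now evaluated along the trajectory. We will choose $h$ so that $h$ and $\varepsilon^2/h$ are both bounded by negative powers of $N$. Let
$$t_*=\inf\{t\ge0:\ \Phi(z_t)-\Phi(z_0)\ge h\}.$$
For $t\le t_*$ we have $e^{-N\Phi(z_0)}\le e^{Nh}e^{-N\Phi(z_t)}$. By Liouville's theorem, for every measurable set $\mathcal E$,
$$
P(t\le t_*,\ z_t\in\mathcal E)\le e^{Nh}P(\mathcal E).
$$

Take for $\mathcal E$ the union of the exceptional sets of (9), Lemma 4 and Lemma 5. Sum over a time grid of spacing $N^{-20}$ in $[0,N]$. The total probability is $O(N^{21}e^{-c_1Nh})\to0$. Between grid times, the fields and $Q$ change by $O(N^{-18})$.

So, with probability tending to one, the bounds of Lemma 5 hold for all $t\le\min(t_*,N)$, together with
$$-Q(z_t)\le(1-c_1+o(1))h,\qquad d_{BL}(\mu_N(t),\mu)\le\delta/3.$$
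By (12), $\|M\|_2\to0$ on this interval, and by (1), $T\to T_\infty$. Hence $\tau_\delta\ge\min(t_*,N)$. By Lemma 4 we may also assume $Q(z_0)=o(h)$.

It now suffices to find $t_1\le N$ such that
$$\int_0^{\min(t_1,t_*)}|W|\,dt=o(h).\tag{20}$$
Indeed, if $t_*\le t_1$, then (10) would give
$$h=-Q(z_{t_*})+Q(z_0)+\int_0^{t_*}W\,dt\le(1-c_1+o(1))h,$$
which is impossible. Thus $\tau_\delta\ge t_1$.

Fix a small $\xi>0$, and take the powers hidden in $\prec$ much smaller than $\xi$. Put $Y^s=J\zeta^{1,s}$, so that $M=Y^0$. For any $\ell\le N$ that is at least a positive power of $N$, (10), (13) and the moments of $\omega$ give
$$
|W|\prec h^{1/2}\int_{|s|,|s'|\le\ell}|s'|\bigl(\|M\|_4+\|Y^s\|_4+\varepsilon\bigr)^2d\omega+N^{-10}.\tag{21}
$$

*Case $0<\sigma\le1/4$.* Take $h=N^\xi\varepsilon^2$. By (12) and (21), $|W|\prec h^{1+2\sigma}$. So (20) holds with $t_1=N^{-\xi}h^{-2\sigma}$. This gives every $\gamma<2\sigma$.

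*Case $\sigma>1/4$.* Here we use phase mixing, which makes $Y^s$ smaller on time average than (12) allows. Take
$$
m=\min(1+\sigma/2,\ 1/2+2\sigma)>1,\qquad h=\varepsilon^{2/m},\qquad \ell=N^{-\xi}h^{-\sigma/2}.
$$
Let $I\subset[0,\min(t_*,N)]$ be an interval of length at most $\ell$, starting at $t_0$. Write $\|Y\|_I^2=\int_I\|Y(t)\|_4^2dt$. Differentiating $\exp\bigl(i\theta(t')+i(s+t-t')p(t')\bigr)$ in $t'$ gives the exact identity
$$
Y^s(t)=Y^{s+t-t_0}(t_0)+\int_{t_0}^t\kappa(s+t-t')JM(t')\,dt'+E^s(t),\tag{22}
$$
$$
E^s(t)=\int_{t_0}^t\frac{s+t-t'}2\,J\bigl(\zeta^{0,s+t-t'}M-\zeta^{2,s+t-t'}\bar M\bigr)(z_{t'})\,dt' .
$$

Let $|s|\le\ell$. By (15) at time $t_0$, and since $h^m=\varepsilon^2$, the first term on the right of (22) has squared norm $\prec N^\xi\ell\varepsilon^2$. By (14),
$$
\|E^s\|_I\prec\ell^2h^\sigma\|M\|_I+\ell^{5/2}\varepsilon h^{1/2}\le N^{-2\xi}\bigl(\|M\|_I+\ell^{1/2}\varepsilon\bigr).
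$$
Put $s=0$ in (22), apply the bounded operator $\mathcal R$, and absorb the small multiple of $\|M\|_I$. This gives $\|M\|_I^2\prec N^\xi\ell\varepsilon^2$. Since $\kappa\in L^1(\mathbb R)$, (22) then gives the same bound for every $Y^s$ with $|s|\le\ell$.

Summing (21) over consecutive intervals, we obtain
$$\int_0^{\min(t_1,t_*)}|W|\,dt\prec N^\xi(t_1+\ell)\,h^{1/2}\varepsilon^2.$$
Thus (20) holds with $t_1=N^{-2\xi}h^{1/2}\varepsilon^{-2}=N^{-2\xi}N_e^{1-1/(2m)}$, which lies between $\ell$ and $N$. Finally,
$$1-\frac1{2m}=\min\Bigl\{\frac{1+\sigma}{2+\sigma},\ \frac{4\sigma}{1+4\sigma}\Bigr\}.$$
Together with Section 3.2, this proves Theorem 1. ∎

## 4 Discussion

We have shown that the $\alpha$-XY model has metastable states with power-law lifetimes for every $\alpha<d$, in every dimension. For the parameters $\alpha=0.4$, $d=1$, $U=0.69$ studied in [6], there is a plateau at $T=0.38$ that lasts at least $N^{3/5-o(1)}$. At the marginal value $\alpha=d$, the bound is $(\log N)^{1/4-o(1)}$.

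The authors of [6] could not collapse their data using $\tilde N$. For the states considered here, $\tilde N$ is indeed not the right scale. Theorem 1 shows that $\tau_\delta/\tilde N$ diverges at least as a power of $N$ whenever $2/5<\alpha/d<3/4$. Theorem 2 shows that the shift of the plateau is $O(1/N)$ below $\alpha=d/2$, of exact order $(\log N)/N$ at $d/2$, and of exact order $\tilde N^{-2}$ above. For this observable it establishes a threshold at $d/2$, the value conjectured for relaxation times in [9].

Two questions remain open. First, our lifetimes are lower bounds, and simulations [9, 11] suggest considerably longer ones, so we do not expect the exponents to be sharp. Second, we start the system in a smooth stable homogeneous state. The sharp water bag, and the violent relaxation from the fully magnetized data used in [6], are not covered.

## References

[1] M. Antoni, S. Ruffo, Phys. Rev. E 52 (1995) 2361.

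[2] Y. Y. Yamaguchi, J. Barré, F. Bouchet, T. Dauxois, S. Ruffo, Physica A 337 (2004) 36.

[3] W. Braun, K. Hepp, Commun. Math. Phys. 56 (1977) 101.

[4] E. Caglioti, F. Rousset, J. Stat. Phys. 129 (2007) 241; Arch. Ration. Mech. Anal. 190 (2008) 517.

[5] M. Duerinckx, L. Saint-Raymond, *Lenard–Balescu correction to mean-field theory*, arXiv:1911.10151.

[6] A. Campa, A. Giansanti, D. Moroni, *Metastable states in a class of long-range Hamiltonian systems*, arXiv:cond-mat/0109178.

[7] C. Anteneodo, C. Tsallis, Phys. Rev. Lett. 80 (1998) 5313.

[8] R. Bachelard, T. Dauxois, G. De Ninno, S. Ruffo, F. Staniscia, *Vlasov equation for long-range interactions on a lattice*, arXiv:1102.0614.

[9] R. Bachelard, M. Kastner, Phys. Rev. Lett. 110 (2013) 170603.

[10] T. M. Rocha Filho, R. Bachelard, *Relaxation processes in long-range lattices*, arXiv:1906.03535.

[11] A. Turchi, D. Fanelli, X. Leoncini, *Existence of quasi-stationary states at the long range threshold*, arXiv:1007.2065.

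[12] J. Bourgain, Commun. Math. Phys. 166 (1994) 1; N. Tzvetkov, Forum Math. Sigma 3 (2015) e28.

[13] G. Gripenberg, S.-O. Londen, O. Staffans, *Volterra Integral and Functional Equations*, Cambridge University Press, 1990, Chs. 2 and 4.

[14] V. H. de la Peña, S. J. Montgomery-Smith, Ann. Probab. 23 (1995) 806.

[15] A. Lenard, Ann. Phys. 10 (1960) 390; P. J. Morrison, D. Pfirsch, Phys. Fluids B 4 (1992) 3038.

[16] M. Rudelson, R. Vershynin, Electron. Commun. Probab. 18 (2013), no. 82.

[17] S. Wang, *Large-scale concentration and relaxation for mean-field Langevin particle systems*, arXiv:2508.16428.

[18] J. A. Tropp, Found. Comput. Math. 12 (2012) 389, Section 7.
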